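\documentclass[a4paper,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\dO}{\partial\Omega}
\newcommand{\Po}{\mathcal{P}^{\circ}}
\newcommand{\IN}{\mathcal{I}_{\mathcal{N}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal multiplicity bounds for an indefinite sublinear Robin problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the solutions of
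\[
\begin{cases}
-\Delta u=a(x)u^{q} & \mbox{in $\Om$},\\
u\geq0 & \mbox{in $\Om$},\\
\partial_{\nu}u=\alpha u & \mbox{on $\dO$},
\end{cases}
\leqno{(P_{\alpha})}
\]
where $0<q<1$ and $a$ changes sign. Let $\alpha_2$ be the first positive Steklov eigenvalue of $\Om$. Assuming only $\int_\Om a<0$, we show that for $0<\alpha\le\alpha_2$ the number of solutions positive on $\{a>0\}$ is exactly two below a critical value $\alpha^*$, and at most one from $\alpha^*$ on. Dead cores are allowed. The range $\alpha\le\alpha_2$ is optimal: for every $\Om$, $q$ and $\alpha>\alpha_2$ some weight gives at least four positive solutions. On an interval there are never more than four, whereas on a ball of higher dimension there may be infinitely many. For each fixed weight and $q$ close to $1$, exactness holds for all $\alpha>0$.
\end{abstract}

\section{Introduction}

Let $\Om\subset\mathbb{R}^N$ ($N\geq1$) be a smooth bounded domain with outer unit normal $\nu$. This article concerns the number of solutions of
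\[
\begin{cases}
-\Delta u=a(x)u^{q} & \mbox{in $\Om$},\\
u\geq0 & \mbox{in $\Om$},\\
\partial_{\nu}u=\alpha u & \mbox{on $\dO$},
\end{cases}
\leqno{(P_{\alpha})}
\]
where $a\in C(\Ob)$ takes both signs, $0<q<1$ and $\alpha\geq0$. Solutions are taken in $W^{2,r}(\Om)$, $r>N$; they are classical if $a$ is H\"older continuous. A nontrivial solution may vanish on part of $\Ob$, so we introduce
\begin{gather*}
\Po:=\{u\in C(\Ob):u>0\mbox{ on }\Ob\},\qquad \Om_+^a:=\{x\in\Om:a(x)>0\},\\
\cS_\alpha:=\{u:\ u\mbox{ solves $(P_\alpha)$ and $u>0$ in }\Om^a_+\}.
\end{gather*}
The set $\cS_\alpha$ is empty unless
\[
\int_\Om a<0,\leqno{({\bf A.0})}
\]
see \cite[Theorem 1.1]{K2}. Under $(A.0)$ the set $\cS_0$ consists of exactly one function, which we call $u_0$ \cite[Theorem 1.1]{K3}; this result goes back, under further assumptions, to Bandle, Pozio and Tesei \cite{BPT}. As in \cite{K2}, we set
\begin{gather*}
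\IN=\IN(a):=\{q\in(0,1):u_0\in\Po\},\\
\alpha_s:=\sup\{\alpha\geq0:(P_\alpha)\mbox{ has a solution in }\Po\}.
\end{gather*}
We also need the second (first positive) Steklov eigenvalue
\[
\alpha_2:=\min\Big\{\int_\Om|\nabla\phi|^2:\ \phi\in H^1(\Om),\ \int_{\dO}\phi^2=1,\ \int_{\dO}\phi=0\Big\}.
\]

Chabrowski and Tintarev \cite{CT} found two nontrivial solutions for small $\alpha>0$. Related existence results, with the linear term placed in the equation, are in \cite{Al,K4}. The exact number of solutions was studied by Kaufmann, Ramos Quoirin and Umezu \cite{K1,K2}. In \cite{K2} they assume $(A.0)$, $q\in\IN$ and
\[
\Om_+^a\mbox{ is a finite union of disjoint smooth domains.}\leqno{({\bf A.1})}
\]
Their Theorem 1.2 describes the solutions in $\Po$ near $\alpha=0$ and near $\alpha=\alpha_s$, and connects the two branches when $0\not\equiv a\geq0$ in a subdomain adjacent to a portion of $\dO$. Their Theorem 1.3 gives exactly two solutions in $\Po$ for all $\alpha\in(0,\alpha_s)$, provided that
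\begin{equation}\label{hip}
-\int_\Om a\le\alpha_2\int_{\dO}u_0^{1-q}.
\end{equation}
This condition forces $\alpha_s\le\alpha_2$, and it can be replaced by $\alpha_s<\alpha_2$ \cite[Remark 1.4]{K2}. We know of no later improvement of these results.

The natural question is whether there are always exactly two solutions for $0<\alpha<\alpha_s$. We show that the answer is negative, and we find the largest range of $\alpha$ in which it is positive for all weights. Set
\[
\alpha^*:=\sup\left\{\beta\geq0:\begin{array}{l}\mbox{some $v\in W^{2,r}(\Om)\cap\Po$ satisfies}\\ \mbox{$-\Delta v\geq av^q$ in $\Om$ and $\partial_\nu v\geq\beta v$ on $\dO$}\end{array}\right\},
\]
so that $\alpha_s\le\alpha^*$. The first theorem requires none of $(A.1)$, $q\in\IN$ and \eqref{hip}.

\begin{theorem}\label{t1}
Assume $(A.0)$. Then $\alpha^*\in(0,\infty]$, and:
\begin{enumerate}
\item $\cS_\alpha$ has at least two elements for every $\alpha\in(0,\alpha^*)$.
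\item Let $0<\alpha\le\alpha_2$. If $\alpha<\alpha^*$ then $\cS_\alpha$ has exactly two elements, and they are ordered. If $\alpha\geq\alpha^*$ then it has at most one.
\end{enumerate}
\end{theorem}

When $q\in\IN$ we can say more. We call a solution in $\Po$ \emph{stable} or \emph{unstable} if the first eigenvalue of its linearization is positive or negative, respectively.

\begin{theorem}\label{t2}
Assume $(A.0)$ and $q\in\IN$. Then $\cS_\alpha\subset\Po$ for $\alpha\geq0$, $\alpha^*=\alpha_s<\infty$, and:
\begin{enumerate}
\item $\cS_{\alpha_s}$ has exactly one element. For $0<\alpha<\alpha_s$ the set $\cS_\alpha$ has a smallest element $u_{1,\alpha}$, which is stable and depends smoothly on $\alpha$. All its other elements are unstable.
\item For $\alpha$ in $\mathcal J:=(0,\alpha_s)\cap(0,\alpha_2]$ we have $\cS_\alpha=\{u_{1,\alpha},u_{2,\alpha}\}$, where $u_{2,\alpha}-u_{1,\alpha}\in\Po$, $u_{2,\alpha}$ depends smoothly on $\alpha$, and $\min_{\Ob}u_{2,\alpha}\to\infty$ as $\alpha\to0^+$.
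\item The two branches lie in one connected set of solutions in $[0,\alpha_s]\times\Po$.
\end{enumerate}
\end{theorem}

For $q$ near $1$, global exactness was obtained in \cite[Remark 5.4]{K2} under $(A.1)$ and a smallness condition on $a$ relative to $\alpha_2$. Neither is needed.

\begin{theorem}\label{t3}
Assume $(A.0)$. There is $q_0=q_0(\Om,a)<1$ such that, for $q_0<q<1$, we have $q\in\IN$ and Theorem \ref{t2}(ii) holds with $\mathcal J=(0,\alpha_s)$.
\end{theorem}

If the weight may depend on $q$, the threshold $\alpha_2$ cannot be raised for any domain or exponent, even under all the hypotheses of \cite[Theorem 1.2]{K2}.

\begin{theorem}\label{t4}
Let $0<q<1$.
\begin{enumerate}
\item For every $\Om$ and every $\alpha>\alpha_2$ there is $a\in C^\infty(\Ob)$, positive on $\dO$ and satisfying $(A.0)$, $(A.1)$ and $q\in\IN(a)$, such that $(P_\alpha)$ has at least four solutions in $\Po$.
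\item If $N\geq2$, $\Om$ is a ball and $\alpha>\alpha_2/(1-q)$, there is a radial weight with the same properties for which $(P_\alpha)$ has infinitely many solutions in $\Po$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t5}
If $N=1$ then $(P_\alpha)$ has at most four solutions in $\Po$, whatever $a$, $q$ and $\alpha$ are.
\end{theorem}

Thus on an interval the optimal bound for the number of solutions in $\Po$ is known for every $\alpha>0$: it is two if $\alpha\le\alpha_2$, and four if $\alpha>\alpha_2$.

\begin{rem}\strut
\begin{enumerate}
\item The upper bound in Theorem \ref{t1} (Proposition \ref{two} below) uses only that $a\not\equiv0$. We may therefore replace $a$ by $0$ on any family of components of $\Om_+^a$. It follows that for $0<\alpha\le\alpha_2$ at most two solutions vanish on prescribed components and are positive on the others. If $\Om_+^a$ has $n$ components, there are at most $2^{n+1}-1$ nontrivial solutions in all. For the bound $2^n-1$ in the Dirichlet problem see \cite{BR}.
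\item For $N\geq2$ and $\alpha>\alpha_2$ we do not determine the optimal bound, except in the situation of Theorem \ref{t4}(ii).
\end{enumerate}
\end{rem}

The proofs use the substitution $U=u^{1-q}$, which is classical in uniqueness proofs for this equation \cite{BPT}. It turns the equation into one that is concave in $U$. The resulting picture resembles the Ambrosetti--Prodi theorem \cite{AP}, and the exclusion of three ordered solutions by convexity is familiar from that setting \cite{Be}. Theorem \ref{t4} is in the spirit of the converse to that theorem in \cite{CTZ}, though the construction is different.

The role of $\alpha_2$ in the linearized problem was found in \cite{K2}. Under $(A.1)$ and $q\in\IN$, the continuation argument given there can be adapted to $\alpha<\min\{\alpha_2,\alpha_s\}$, but it relies on linearization and so does not cover dead cores. We replace it by a nonlinear comparison principle, Proposition \ref{key}.

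Theorem \ref{t1} is proved in Section \ref{s2}, and Theorems \ref{t2} and \ref{t3} in Section \ref{s3}. Section \ref{s4} contains the examples and Section \ref{s5} the one-dimensional bound. Section \ref{s6} treats a related Neumann problem, and an Appendix collects the facts we need on a fixed point operator.

\section{Proof of Theorem \ref{t1}}\label{s2}

Throughout the paper
\[
p:=\frac1{1-q},\qquad\kappa:=\frac q{1-q}=p-1,\qquad E_\alpha(\phi):=\int_\Om|\nabla\phi|^2-\alpha\int_{\dO}\phi^2 ,
\]
and we write $U=u^{1-q}$, $V=v^{1-q}$, $U_i=u_i^{1-q}$. For $u\in\Po$, problem $(P_\alpha)$ is equivalent to
\begin{equation}\label{eqU}
\cF(U):=-p\Big(\Delta U+\kappa\frac{|\nabla U|^2}{U}\Big)=a\ \mbox{ in }\Om,\qquad\partial_\nu U=(1-q)\alpha U\ \mbox{ on }\dO.
\end{equation}

\subsection{At most two solutions}\label{ss21}

For nonnegative $A,B\in H^1(\Om)$ and $\xi\in\mathbb{R}^N$ we have, almost everywhere,
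\begin{gather}
\frac{|\nabla A|^2}{A}+\frac{|\nabla B|^2}{B}-\frac{|\nabla(A+B)|^2}{A+B}=R(A,B):=\frac{AB}{A+B}\Big|\frac{\nabla A}{A}-\frac{\nabla B}{B}\Big|^2,\label{id1}\\
\frac{|\nabla A|^2}{A}=2\xi\cdot\nabla A-|\xi|^2A+A\Big|\frac{\nabla A}{A}-\xi\Big|^2.\label{id2}
\end{gather}
Here each quotient is read as $0$ where its denominator vanishes. Note that $\nabla(B/(A+B))=0$ a.e.\ on the set where $R(A,B)=0<A+B$.

Let $\mathcal H$ be the set of nonnegative $V\in H^1(\Om)\cap C(\Ob)$ with $|\nabla V|^2/V\in L^1(\Om)$. For $V\in\mathcal H$ and $\eta\in H^1(\Om)\cap C(\Ob)$ put
\[
\cM_\alpha(V;\eta):=p\int_\Om\Big(\nabla V\cdot\nabla\eta-\kappa\frac{|\nabla V|^2}{V}\eta\Big)-\alpha\int_{\dO}V\eta,
\]
and define
\[
\cK_\alpha:=\Big\{V\in\mathcal H:\ \cM_\alpha(V;\eta)\geq\int_\Om a\eta\ \mbox{ for all }\eta\geq0\Big\}.
\]
By \eqref{id1}, $\cK_\alpha$ is convex. Clearly $\cK_\alpha\subset\cK_0$.

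By a \emph{subsolution} of $(P_\alpha)$ we mean a nonnegative weak solution $u\in H^1(\Om)\cap C(\Ob)$ of $-\Delta u=bu^q$, $\partial_\nu u=\sigma u$, for some bounded measurable $b\le a$ and $0\le\sigma\le\alpha$. The test function in the next lemma comes from \cite{BPT,Al}.

\begin{lem}\label{weak}
If $u$ is a subsolution of $(P_\alpha)$, then $U\in\mathcal H$ and $\cM_\alpha(U;\eta)\le\int_{\{u>0\}}a\eta$ for $\eta\geq0$. If $u$ is a solution, equality holds for all $\eta$. In particular, $U\in\cK_\alpha$ whenever $u\in\cS_\alpha$.
\end{lem}

\begin{proof}
Testing with $(u+\eps)^{-q}\eta$ gives
\[
\int_\Om\frac{\nabla u\cdot\nabla\eta}{(u+\eps)^q}-q\int_\Om\frac{|\nabla u|^2\eta}{(u+\eps)^{1+q}}=\int_\Om\frac{bu^q\eta}{(u+\eps)^q}+\int_{\dO}\frac{\sigma u\eta}{(u+\eps)^q}.
\]
The choice $\eta=1$ shows that $|\nabla u|^2u^{-1-q}\in L^1(\Om)$. Since $u$ is bounded, it follows that $(u+\eps)^{1-q}\to U$ in $H^1(\Om)$ and that $U\in\mathcal H$. Now let $\eps\to0$ by dominated convergence. For the last assertion, note that $a\le0$ on $\{u=0\}$ if $u\in\cS_\alpha$.
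\end{proof}

\begin{lem}\label{hopf}
Let $u$ be a solution and $D$ a component of $\{x\in\Om:u(x)>0\}$. Then $a\not\equiv0$ in $D$.
\end{lem}

\begin{proof}
Otherwise $D\neq\Om$, so some ball contained in $D$ touches $\partial D$ at a point $x\in\Om$. In this ball $u$ is positive and harmonic, and Hopf's lemma gives $\nabla u(x)\neq0$. This is impossible at an interior minimum point.
\end{proof}

\begin{prop}\label{key}
Let $u$ be a subsolution of $(P_\alpha)$, $V\in\cK_\alpha$ and $Z:=(U-V)^+$. Then $E_\alpha(Z^p)\le0$. If $u$ is a solution and $Z\not\equiv0$, then $E_\alpha(Z^p)<0$.
\end{prop}

\begin{proof}
The function $\eta:=Z^{2p-1}$ vanishes on $\{u=0\}$, so
\begin{equation}\label{chain}
\cM_\alpha(U;\eta)\le\int_\Om a\eta\le\cM_\alpha(V;\eta).
\end{equation}
On $\{Z>0\}$ we have $U=V+Z$. Using \eqref{id1} and $2p-1-\kappa=p$, we obtain
\begin{align*}
0\geq\cM_\alpha(U;\eta)-\cM_\alpha(V;\eta)&=p^2\int_\Om Z^{2p-2}|\nabla Z|^2-\alpha\int_{\dO}Z^{2p}+p\kappa\int_\Om R(V,Z)\eta\\
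&=E_\alpha(Z^p)+p\kappa\int_\Om R(V,Z)\eta.
\end{align*}
This proves the first claim.

Suppose now that $u$ is a solution, $Z\not\equiv0$ and $E_\alpha(Z^p)=0$. Then $R(V,Z)=0$ a.e., and equality holds in \eqref{chain}. Let $D$ be a component of $\{x\in\Om:u>0\}$ that meets $\{Z>0\}$. The gradient of $Z/U$ vanishes a.e.\ in $D$, so $Z=cU$ and $V=(1-c)U$ in $D$, with $0<c\le1$.

If $\zeta\in C_c^\infty(D)$, then $\eta\pm\eps\zeta\geq0$ for small $\eps$. Since $V\in\cK_\alpha$ and $\cM_\alpha(V;\eta)=\int_\Om a\eta$, it follows that
\[
\int_\Om a\zeta=\cM_\alpha(V;\zeta)=(1-c)\cM_\alpha(U;\zeta)=(1-c)\int_\Om a\zeta.
\]
Thus $a\equiv0$ in $D$, contrary to Lemma \ref{hopf}.
\end{proof}

Since $E_0\geq0$, Proposition \ref{key} gives
\begin{equation}\label{low}
V\geq U_0\quad\mbox{for every }V\in\cK_0.
\end{equation}
In particular $u_0$ lies below every element of $\cS_\alpha$, and below every $v$ as in the definition of $\alpha^*$.

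\begin{lem}\label{stek}\strut
\begin{enumerate}
\item Let $\alpha\le\alpha_2$, and let $\phi,\zeta\in H^1(\Om)$ be nonnegative with $\phi\zeta=0$ a.e. If $E_\alpha(\phi)<0$ and $E_\alpha(\zeta)\le0$, then $\zeta=0$.
\item If $\phi_n\neq0$ and $E_\alpha(\phi_n)\le0$, then a subsequence of $\phi_n/\|\phi_n\|_{H^1}$ converges a.e.\ to some $\zeta\in H^1(\Om)\setminus\{0\}$ with $E_\alpha(\zeta)\le0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $\int_{\dO}\phi>0$, so we may choose $c$ with $\int_{\dO}(\zeta-c\phi)=0$. Then $0\le E_\alpha(\zeta-c\phi)=E_\alpha(\zeta)+c^2E_\alpha(\phi)$, whence $c=0$. So $\zeta=0$ on $\dO$, and $E_\alpha(\zeta)\le0$ yields $\zeta=0$.

(ii) Assume $\|\phi_n\|_{H^1}=1$. A subsequence converges to some $\zeta$ weakly in $H^1(\Om)$, a.e., and strongly in $L^2(\Om)$ and $L^2(\dO)$. Then $E_\alpha(\zeta)\le0$, and $\zeta\neq0$ because $1\le\int_\Om\phi_n^2+\alpha\int_{\dO}\phi_n^2$.
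\end{proof}

\begin{prop}\label{two}
If $0<\alpha\le\alpha_2$, then $\cS_\alpha$ is totally ordered and has at most two elements.
\end{prop}

\begin{proof}
If $u,v\in\cS_\alpha$ were not ordered, then $((U-V)^+)^p$ and $((V-U)^+)^p$ would contradict Lemma \ref{stek}(i), by Proposition \ref{key}.

Suppose that $u_1\le u_2\le u_3$ are distinct elements of $\cS_\alpha$. Put $W_\tau:=(1-\tau)U_1+\tau U_3\in\cK_\alpha$, and let $\tau_*\in(0,1]$ be the least $\tau\in[0,1]$ with $W_\tau\geq U_2$. Apply Proposition \ref{key} and Lemma \ref{stek}(ii) to $((U_2-W_\tau)^+)^p$ as $\tau\nearrow\tau_*$. We obtain $0\le\zeta\not\equiv0$ with $E_\alpha(\zeta)\le0$, which vanishes a.e.\ outside
\[
\Sigma:=\{x\in\Om:\ W_{\tau_*}=U_2,\ U_1<U_3\}.
\]
In particular $\Sigma\neq\emptyset$. If $\tau_*=1$, then $\zeta$ and $\phi=(U_3-U_2)^p$ contradict Lemma \ref{stek}(i).

Hence $\tau_*<1$, and $0<U_2<U_3$ on $\Sigma$. Let $D$ be a component of $\{x\in\Om:u_2>0\}$ that meets $\Sigma$. The field $\xi:=\nabla U_2/U_2$ is locally bounded in $D$. By \eqref{id2}, the function $Y:=W_{\tau_*}-U_2\geq0$ satisfies
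\[
-\Delta Y-2\kappa\,\xi\cdot\nabla Y+\kappa|\xi|^2Y\geq0\quad\mbox{weakly in }D.
\]
As $Y$ vanishes on $\Sigma$, the strong maximum principle \cite[Theorem 8.19]{GT} gives $Y\equiv0$ in $D$. Consequently, for $0\le\eta\in C_c^\infty(D)$,
\[
\int_\Om a\eta=\cM_\alpha(W_{\tau_*};\eta)\geq\int_\Om a\eta+p\kappa\int_\Om R\big((1-\tau_*)U_1,\tau_*U_3\big)\eta.
\]
So this $R$ vanishes a.e.\ in $D$, and $U_3=cU_2$ in $D$ for a constant $c>1$. Lemma \ref{weak} now gives $a=ca$ in $D$, contrary to Lemma \ref{hopf}.
\end{proof}

\subsection{The critical value $\alpha^*$}

Assume $(A.0)$. Take $\delta>0$ with $\int_\Om(a+\delta)<0$. There is $\varphi\in W^{2,r}(\Om)$ with $-p\Delta\varphi=a+\delta$ and with $\partial_\nu\varphi$ equal to a positive constant. For all large constants $M$,
\begin{equation}\label{super}
\cF(M+\varphi)\geq a\ \mbox{ in }\Om,\qquad\partial_\nu(M+\varphi)>0\ \mbox{ on }\dO.
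\end{equation}
Taking $v=(M+\varphi)^p$, we see that $\alpha^*>0$.

Let $\cX:=\{u\in C(\Ob):u\geq u_0\}$. For $u\in\cX$ and $\alpha,t\geq0$, let $z=T_{\alpha,t}u$ be the weak solution of
\begin{equation}\label{T}
-\Delta z+z+a^-|z|^{q-1}z=u+a^+u^q+t\ \mbox{ in }\Om,\qquad\partial_\nu z=\alpha u+t\ \mbox{ on }\dO,
\end{equation}
and write $T_\alpha:=T_{\alpha,0}$. By Lemma \ref{app}, these are compact, order preserving maps of $\cX$ into itself, and $\cS_\alpha$ is the set of fixed points of $T_\alpha$. We use the fixed point index relative to $\cX$, see \cite{Am}.

\begin{prop}\label{ind}
If $0\le\alpha<\alpha^*$, then $T_\alpha$ has index $1$ on some bounded, relatively open subset of $\cX$.
\end{prop}

\begin{proof}
Take $\beta>\alpha$ and $v$ as in the definition of $\alpha^*$. Then $v\in\cX$ by \eqref{low}, and $z:=T_\alpha v\le v$. Since $v^q-z^q\le v^{q-1}(v-z)$, the function $y:=v-z$ satisfies $-\Delta y+Cy\geq0$ in $\Om$ for some $C>0$, and $\partial_\nu y>0$ on $\dO$. Hence $y>0$ on $\Ob$. So $T_\alpha$ maps the closure of the convex set $\mathcal O:=\{u\in\cX:u<v\mbox{ on }\Ob\}$ into $\mathcal O$, and its index there is $1$.
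\end{proof}

\begin{prop}\label{conv}
If $0<\alpha\le\alpha_2$ and $\cS_\alpha$ has two elements, then $\alpha<\alpha^*$.
\end{prop}

\begin{proof}
Let $\cS_\alpha=\{u_1,u_2\}$ with $u_1\le u_2$. Put $W:=(U_1+U_2)/2\in\cK_\alpha$ and $w:=W^p$. In the definition of $\cK_\alpha$ take $\eta=(W+\delta)^\kappa\zeta$ with $0\le\zeta\in C^1(\Ob)$. The terms containing $|\nabla W|^2$ have a nonpositive sum. Dropping them and letting $\delta\to0$, we find that $w$ is a weak supersolution of $(P_\alpha)$. Thus $T_\alpha w\le w$.

For $\eps,t\geq0$, Schauder's theorem provides a solution $v\in\cX$ of
\begin{equation}\label{trunc}
v=T_{\alpha,t}(m),\qquad m:=\min\{v,w+\eps\}.
\end{equation}
If $t=0$, then $-\Delta v=m-v+a^+m^q-a^-v^q$ and $\partial_\nu v=\alpha m$. Since $0\le m\le v$, such a $v$ is a subsolution of $(P_\alpha)$.

We claim that, for some $\eps>0$, all solutions of \eqref{trunc} with $t=0$ satisfy $v\le w$. If not, there are solutions $v_n\not\le w$ corresponding to $\eps_n\to0$. A subsequence converges uniformly to some $v$, and
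\[
v=T_\alpha(\min\{v,w\})\le T_\alpha w\le w.
\]
Hence $v\in\cS_\alpha$, and $v=u_1$ because $u_2\not\le w$. Apply Proposition \ref{key} and Lemma \ref{stek}(ii) to $((V_n-W)^+)^p$. We get $0\le\zeta\not\equiv0$ with $E_\alpha(\zeta)\le0$, vanishing a.e.\ on $\{u_1<w\}=\{u_1<u_2\}$. This contradicts Lemma \ref{stek}(i) with $\phi=(U_2-U_1)^p$, and the claim follows.

Fix such an $\eps$. By compactness, the solutions of \eqref{trunc} satisfy $v\le w+\eps$ when $t>0$ is small, so they are fixed points of $T_{\alpha,t}$. By Lemma \ref{app}(ii), such a $v$ lies in $\Po$ and satisfies $-\Delta v\geq av^q$ and $\partial_\nu v\geq(\alpha+t/\|v\|_\infty)v$. Therefore $\alpha^*>\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
For $0<\alpha<\alpha^*$, the index of $T_\alpha$ is $1$ on the set $\mathcal O$ of Proposition \ref{ind}, and $0$ on large balls by Lemma \ref{app}(iii). So there is a fixed point in $\mathcal O$ and another outside it. This is (i). Item (ii) follows from (i) and Propositions \ref{two} and \ref{conv}.
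\end{proof}

\section{Proof of Theorems \ref{t2} and \ref{t3}}\label{s3}

The linearization of $(P_\alpha)$ at a solution $u\in\Po$ has the quadratic form
\[
Q_u(\phi):=E_\alpha(\phi)-q\int_\Om au^{q-1}\phi^2,\qquad\phi\in H^1(\Om).
\]
Let $\gamma_1(u)<\gamma_2(u)\le\cdots$ be its eigenvalues in $L^2(\Om)$. We call $u$ \emph{nondegenerate} if none of them is zero. The number of negative ones is the \emph{Morse index} of $u$. For any positive $U\in C^1(\Ob)$ we define
\[
B_U(W):=\int_\Om U^{2\kappa}\Big(|\nabla W|^2+\kappa\frac{|\nabla U|^2}{U^2}W^2\Big)-(1-q)\alpha\int_{\dO}U^{2\kappa}W^2 .
\]
Expanding the squares gives
\begin{equation}\label{Q1}
B_U(u^{-q}\phi)=(1-q)E_\alpha(\phi)+q\int_\Om u^2\Big|\nabla\frac\phi u\Big|^2 .
\end{equation}
If $u$ is a solution, testing with $\phi^2/u$ shows that the last integral equals $E_\alpha(\phi)-\int_\Om au^{q-1}\phi^2$. Hence
\begin{equation}\label{Q2}
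Q_u(\phi)=B_U(u^{-q}\phi).
\end{equation}

\begin{lem}\label{sign}
Let $u\neq v$ be solutions of $(P_\alpha)$ in $\Po$. If $u\le v$, then $\gamma_1(u)>0>\gamma_1(v)$.
\end{lem}

\begin{proof}
Let $Z:=V-U$ and $\xi:=\nabla U/U$. By \eqref{eqU} and \eqref{id2},
\[
-\Delta Z-2\kappa\,\xi\cdot\nabla Z+\kappa|\xi|^2Z=h:=\kappa V\Big|\frac{\nabla V}V-\xi\Big|^2,\qquad\partial_\nu Z=(1-q)\alpha Z.
\]
Here $h\not\equiv0$, since otherwise $V=cU$ with $c\neq1$, and then $a\equiv0$. Let $\phi_1>0$ be a first eigenfunction of $Q_u$. Multiplying by $u^q\phi_1$ and using \eqref{Q2}, we get
\[
\gamma_1(u)\int_\Om u^qZ\phi_1=\int_\Om u^qh\phi_1>0.
\]
So $\gamma_1(u)>0$. Exchanging $u$ and $v$ in this computation gives $\gamma_1(v)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Since $u_0\in\Po$, \eqref{low} gives $\cS_\alpha\subset\Po$. Then $\alpha^*=\alpha_s$ by Theorem \ref{t1}(i). Lemma \ref{weak} with $\eta=1$, together with \eqref{low}, yields the bound of \cite[Proposition 3.4]{K1}:
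\begin{equation}\label{bound}
\alpha_s\int_{\dO}u_0^{1-q}\le-\int_\Om a.
\end{equation}
Thus $\alpha_s<\infty$, and $\cS_{\alpha_s}\neq\emptyset$ by Lemma \ref{app}(iii) and compactness.

(i) For $0<\alpha\le\alpha_s$ the iterates $T_\alpha^nu_0$ increase to the smallest element $u_{1,\alpha}$ of $\cS_\alpha$. Lemma \ref{sign} has the following consequence:
\begin{equation}\label{cons}
\parbox{0.8\textwidth}{If $\cS_\alpha\neq\{u_{1,\alpha}\}$, then $u_{1,\alpha}$ is stable, all other elements of $\cS_\alpha$ are unstable, and no two of these are ordered.}
\end{equation}
This applies for $0<\alpha<\alpha_s$. The implicit function theorem continues $u_{1,\alpha}$ to a smooth local branch of stable solutions, which by \eqref{cons} are the smallest ones. The same theorem shows that $u_{1,\alpha_s}$ is not stable, by the definition of $\alpha_s$. Hence $\cS_{\alpha_s}=\{u_{1,\alpha_s}\}$, and by compactness $u_{1,\alpha}\to u_{1,\alpha_s}$ as $\alpha\to\alpha_s$. Finally, $u_0$ is stable by \eqref{Q2}, as it is not constant. So $u_{1,\alpha}\to u_0$ as $\alpha\to0^+$.

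(ii) By Theorem \ref{t1} there are exactly two solutions. They are strictly ordered on $\Ob$ by the strong maximum principle and Hopf's lemma. Since $\alpha\le\alpha_2$, \eqref{Q1} and \eqref{Q2} show that $Q_u$ is positive definite on $\{\phi:\int_{\dO}\phi=0\}$. Thus $\gamma_1(u_{2,\alpha})<0<\gamma_2(u_{2,\alpha})$, and the implicit function theorem gives smoothness.

If $u_{2,\alpha}$ stayed bounded along a sequence $\alpha\to0^+$, a subsequence would converge to the stable solution $u_0$, which is impossible. So $\|u_{2,\alpha}\|_\infty\to\infty$. By elliptic estimates, $u_{2,\alpha}/\|u_{2,\alpha}\|_\infty$ converges uniformly to a harmonic function with zero normal derivative, that is, to $1$.

(iii) The only fixed point of $T_0$ is $u_0$, and its index is $1$ by Proposition \ref{ind}. By the Leray--Schauder continuation theorem, the component of $\{(\alpha,u):\alpha\geq0,\ u\in\cS_\alpha\}$ through $(0,u_0)$ is unbounded. It contains the lower branch. By \eqref{bound} and Lemma \ref{app}(iii) it can be unbounded only as $\alpha\to0^+$. So it meets the upper branch, and therefore contains it.
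\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Fix a ball $B\Subset\Om_+^a$, and let $\Lambda$ be the first Dirichlet eigenvalue of $-\Delta\phi=\lambda a\phi$ in $B$. Any $u\in\cS_\alpha$ is positive in $B$ and satisfies $-\Delta u\geq\|u\|_\infty^{q-1}au$ there. Hence $\|u\|_\infty^{q-1}\le\Lambda$.

We claim that for each $A\geq0$ there is $m_A\in(0,1)$ such that
\begin{equation}\label{harn}
u\geq m_A\|u\|_\infty\quad\mbox{and}\quad|\nabla u|\le m_A^{-1}\|u\|_\infty\quad\mbox{on }\Ob
\end{equation}
for all $q$ close to $1$, all $\alpha\in[0,A]$ and all $u\in\cS_\alpha$. Indeed, $w:=u/\|u\|_\infty$ solves $-\Delta w=\lambda aw^q$ with $0<\lambda\le\Lambda$, so it is bounded in $W^{2,r}(\Om)$. As $q\to1$, any limit in $C^1(\Ob)$ of such functions is a nontrivial nonnegative solution of a linear Robin problem, hence lies in $\Po$. This proves the claim.

With $A=0$ we get $q\in\IN$ and $u_0^{1-q}\geq m_0/\Lambda$ for $q$ close to $1$. By \eqref{bound}, $\alpha_s$ is then at most a constant $A$ independent of $q$. So \eqref{harn} holds for all $\alpha\geq0$, with $m:=m_A$.

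Let $u,v\in\cS_\alpha$, $Z:=U-V$ and $\rho:=\big(uv/(\|u\|_\infty\|v\|_\infty)\big)^q$, so that $m^2\le\rho\le1$. With $\xi=\nabla U/U$ and $\xi'=\nabla V/V$ we have
\[
\frac{|\nabla U|^2}U-\frac{|\nabla V|^2}V=(\xi+\xi')\cdot\nabla Z-(\xi\cdot\xi')Z.
\]
Therefore \eqref{eqU} gives
\[
\operatorname{div}(\rho\nabla Z)=q(1-q)\rho\,\frac{\nabla u\cdot\nabla v}{uv}\,Z\ \mbox{ in }\Om,\qquad\partial_\nu Z=(1-q)\alpha Z\ \mbox{ on }\dO.
\]
Testing with $Z^\pm$ and using \eqref{harn}, we find
\[
\int_\Om|\nabla Z^\pm|^2\le C(1-q)\|Z^\pm\|^2_{H^1},
\]
with $C$ independent of $q$, $\alpha$, $u$ and $v$. One of $Z^\pm$ vanishes on at least half of $\Om$. By Poincar\'e's inequality it vanishes identically if $q$ is close to $1$. So $\cS_\alpha$ is totally ordered, and by \eqref{cons} it has exactly two elements for $0<\alpha<\alpha_s$.

Finally,
\[
B_U(W)\geq\|u\|_\infty^{2q}\Big(m^2\int_\Om|\nabla W|^2-(1-q)A\int_{\dO}W^2\Big),
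\]
which is positive definite on $\{W:\int_{\dO}W=0\}$ once $(1-q)A<m^2\alpha_2$. Then $\gamma_2(u)>0$, and we conclude as in Theorem \ref{t2}(ii).
\end{proof}

\section{Examples: proof of Theorem \ref{t4}}\label{s4}

We prescribe a solution $U$ and define the weight by $a=\cF(U)$. The difficulty is to ensure that $q\in\IN(a)$, and this is done by adding a fast oscillation to $U$. Throughout this section $q$ and $\alpha>0$ are fixed. For $\omega\in L^\infty(\Om)$ we put
\[
B_{U,\omega}(W):=B_U(W)+\kappa\int_\Om U^{2\kappa-2}\omega W^2 .
\]
The set $\{W^2:\|W\|_{H^1}\le1\}$ is relatively compact in $L^1(\Om)$. Hence, for positive functions in $C^1(\Ob)$:
\begin{equation}\label{norm}
\parbox{0.82\textwidth}{If $U_n\to U$ uniformly and $|\nabla U_n|^2\to|\nabla U|^2+\omega$ weakly$^*$ in $L^\infty(\Om)$, then $B_{U_n}\to B_{U,\omega}$ uniformly on the unit ball of $H^1(\Om)$.}
\end{equation}
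Such convergence preserves negative definiteness on a finite-dimensional subspace. It also preserves nondegeneracy, together with the Morse index.

Call a positive $U\in C^\infty(\Ob)$ \emph{admissible} if $\partial_\nu U=(1-q)\alpha U$ and $\cF(U)>0$ on $\dO$.

\begin{lem}\label{adm}
For every positive $\widetilde U\in C^\infty(\Ob)$ there are admissible functions $U_\sigma$, equal to $\widetilde U$ outside a $\sigma$-neighborhood of $\dO$, such that $B_{U_\sigma}\to B_{\widetilde U}$ as $\sigma\to0^+$.
\end{lem}

\begin{proof}
Let $d$ be the distance to $\dO$, and let $h$ be a smooth extension of $\partial_\nu\widetilde U-(1-q)\alpha\widetilde U$. Take a smooth $\zeta$ equal to $1$ near $0$ and to $0$ on $[1,\infty)$, and set
\[
U_\sigma:=\widetilde U+(hd-d^2/\sigma)\,\zeta(d/\sigma).
\]
Then $U_\sigma\to\widetilde U$ uniformly, with bounded gradients, and the boundary condition holds. On $\dO$ we have $\Delta U_\sigma=-2/\sigma+O(1)$, so $\cF(U_\sigma)>0$ there for small $\sigma$. Now apply \eqref{norm}.
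\end{proof}

\begin{prop}\label{osc}
Let $U_*$ be admissible and $a_*:=\cF(U_*)$. Let $\chi\in C_c^\infty(\Om)$ have no zeros in $\{a_*\le0\}$, and let $\vartheta$ be smooth with $|\nabla\vartheta|=1$ near $\operatorname{supp}\chi$. Put
\[
U_\eps:=U_*+\eps\chi\sin(\vartheta/\eps),\qquad a_\eps:=\cF(U_\eps).
\]
Then $B_{U_\eps}\to B_{U_*,\chi^2/2}$ as $\eps\to0$. Moreover, for each small $\eps>0$, every weight $b$ close enough to $a_\eps$ in $C(\Ob)$ is positive on $\dO$ and satisfies $(A.0)$ and $q\in\IN(b)$.
\end{prop}

\begin{proof}
Write $g:=U_\eps-U_*$. Since $\nabla g=\chi\cos(\vartheta/\eps)\nabla\vartheta+O(\eps)$, the first assertion follows from \eqref{norm}.

For small $\eps$, the function $U_\eps^p\in\Po$ solves $(P_\alpha)$ with weight $a_\eps$. Lemma \ref{weak} with $\eta=1$ gives $\int_\Om a_\eps<0$. Also $a_\eps=a_*>0$ on $\dO$. Both properties pass to nearby weights.

For a constant $\tau>0$ define
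\[
\underline U:=\tau+g+\frac{\kappa\eps^2}{8\tau}\chi^2\cos(2\vartheta/\eps).
\]
With $\tau$ fixed and $\eps\to0$, and using $2\cos^2s=1+\cos2s$, we have uniformly on $\Ob$
\begin{align*}
(1-q)\cF(\underline U)&=-\Delta g-\frac{\kappa\chi^2}{2\tau}+O(\eps),\\
(1-q)a_\eps&\geq-\Delta g+(1-q)a_*-C|\chi|+O(\eps),
\end{align*}
where $C$ does not depend on $\tau$ or $\eps$. The continuous function
\[
(1-q)a_*-C|\chi|+\frac{\kappa\chi^2}{2\tau}
\]
is nondecreasing as $\tau\searrow0$, and it is eventually positive at each point of $\Ob$. By compactness we can fix $\tau$ so that it is positive on $\Ob$. Then, for small $\eps$, we have $\underline U>0$ and $\cF(\underline U)<a_\eps$ on $\Ob$, while $\underline U=\tau$ near $\dO$.

So $\underline U^p\in\Po$ is a subsolution of $(P_0)$ for every weight $b$ close to $a_\eps$. By \eqref{super} this problem has arbitrarily large supersolutions. Hence it has a solution in $\Po$.
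\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}(i)]
\emph{Step 1: two negative directions.} Let $\varphi$ be a Steklov eigenfunction for $\alpha_2$, and $\tilde u:=(\varphi^2+\delta^2)^{1/2}$. As $\delta\to0$ we have $\tilde u\to|\varphi|$ in $H^1(\Om)$ and
\[
\int_\Om\tilde u^2\Big|\nabla\frac\varphi{\tilde u}\Big|^2=\int_\Om\frac{\delta^4}{\tilde u^4}|\nabla\varphi|^2\to0.
\]
On the span of $\varphi^+$ and $\varphi^-$, the form $E_\alpha(\phi)=(\alpha_2-\alpha)\int_{\dO}\phi^2$ is negative definite. Hence, for small $\delta$, the right-hand side of \eqref{Q1} with $u=\tilde u$ is negative definite on the span of $\varphi$ and $\tilde u$. Lemma \ref{adm} now gives an admissible $U_*$ such that $B_{U_*}$ is negative definite on a two-dimensional subspace.

\emph{Step 2: exactly two.} Let $\mu_1<\mu_2\le\cdots$ be the eigenvalues of $B_{U_*}$ relative to $\kappa\int_\Om U_*^{2\kappa-2}W^2$. By Step 1, $\mu_2<0$. Let $K$ be the eigenspace of $\mu_2$ and $k:=\dim K$. Choose $x_1,\dots,x_k\in\Om$ at which the evaluation functionals are independent on $K$.

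Smoothing the measure $-\delta_{x_1}+\delta_{x_2}+\dots+\delta_{x_k}$, we get $\omega_1\in C^\infty(\Ob)$ such that the form $\int_\Om U_*^{2\kappa-2}\omega_1W^2$ has one negative and $k-1$ positive eigenvalues on $K$. For small $s>0$ the function $\omega:=-\mu_2+s\omega_1$ is positive on $\Ob$. By first-order perturbation theory, $B_{U_*,\omega}$ is nondegenerate with Morse index $2$.

\emph{Step 3: the weight.} Apply Proposition \ref{osc} with $\vartheta=x_1$ (the first coordinate) and $\chi=\sqrt{2\omega}\,\chi_0$. Here $\chi_0\in C_c^\infty(\Om)$ takes values in $[0,1]$ and equals $1$ outside a neighborhood of $\dO$. We take this neighborhood so thin that $a_*>0$ in it and that $B_{U_*,\chi^2/2}$ is still nondegenerate with Morse index $2$. Fix a small $\eps$. By \eqref{Q2}, $U_\eps^p$ is a nondegenerate solution of Morse index $2$ for the weight $a_\eps$. By the implicit function theorem, such a solution exists for all weights close to $a_\eps$ in $C(\Ob)$.

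\emph{Step 4: counting.} Consider the separable Banach space $\{u\in W^{2,r}(\Om):\Delta u\in C(\Ob),\ \partial_\nu u=\alpha u\}$. On its intersection with $\Po$, the map $u\mapsto-u^{-q}\Delta u\in C(\Ob)$ is smooth and Fredholm of index $0$. By the Sard--Smale theorem \cite{Sm} it has a regular value $b$ as close to $a_\eps$ as we wish.

For the weight $b$, all elements of $\cS_\alpha$ are nondegenerate, hence finite in number. By Lemma \ref{app}, their fixed point indices are $\pm1$ and add up to $0$. The solution $u$ of Morse index $2$ has index $+1$, so it is not the only one. By \eqref{cons}, the smallest solution is stable; so it differs from $u$ and also has index $+1$. Therefore there are at least two more solutions, of index $-1$.

These four solutions persist under small changes of the weight. Approximate $b$ by a smooth function $b'$, and let $a:=b'-c$, where $c$ is a small regular value of $b'$. Then $a>0$ on $\dO$ and $0$ is a regular value of $a$, so $(A.1)$ holds. The remaining properties come from Proposition \ref{osc}.
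\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}(ii)]
Let the ball be centered at $0$. We work with functions invariant under the orthogonal maps that fix the $x_1$-axis pointwise. For $U\equiv1$ we have $B_U=E_{(1-q)\alpha}$, which is negative definite on the span of $1$ and $x_1$ because $(1-q)\alpha>\alpha_2$. The same holds for $\widetilde U=1-\delta|x|^2$ with $\delta>0$ small, and $\cF(\widetilde U)(0)>0$. Lemma \ref{adm}, with $h$ constant, gives a radial admissible $U_*$ with $a_*(0)>0$ and $\mu_2<0$. The eigenvalues $\mu_j$ are now computed in the invariant class.

This class splits according to the degree $j\geq0$ of the zonal spherical harmonics. The form $B_{U_*}$ is positive on $H_0^1(\Om)$, so each degree contributes at most one nonpositive eigenvalue. The lowest eigenvalue in degree $j$ increases strictly with $j$. Thus $\mu_2$ is simple, and in Step 2 we may take $\omega$ to be a constant slightly smaller than $-\mu_2$.

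In Step 3 take $\vartheta=|x|$ and a radial $\chi_0$ that also vanishes in a small neighborhood of $0$. Let $a:=a_\eps-c$, with $c$ a small regular value of $a_\eps$. This radial weight has the required properties, and it admits an invariant solution that is nondegenerate with Morse index $2$ in the invariant class. This solution and the smallest one both have index $+1$, as in Step 4. Since the total index is $0$, there is a third solution.

If $u,v\in\cS_\alpha$ are radial, we may assume $u\le v$ on $\dO$. Then $((U-V)^+)^p\in H_0^1(\Om)$, and Proposition \ref{key} gives $u\le v$ in $\Om$. By \eqref{cons} there are at most two radial solutions. So one of our three solutions is not radial, and its rotations form an infinite family of solutions.
\end{proof}

\section{Proof of Theorem \ref{t5}}\label{s5}

Let $\Om=(0,\ell)$ and $\beta:=(1-q)\alpha$. For $s>0$, let $U=U(x;s)$ solve
\[
U''+\kappa\frac{U'^2}U=-(1-q)a,\qquad U(0)=s,\quad U'(0)=-\beta s,
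\]
where primes denote derivatives in $x$. Let $\mathcal D$ be the open set of those $s$ for which $U$ exists and is positive on $[0,\ell]$. The solutions in $\Po$ correspond to the zeros in $\mathcal D$ of
\[
G(s):=U'(\ell;s)-\beta U(\ell;s).
\]

Denote by $W$, $X$, $Y$ the first three derivatives of $U$ with respect to $s$, and put
\begin{gather*}
\xi:=\frac{U'}U,\qquad\rho:=U^{2\kappa},\qquad f:=\frac WU,\qquad g:=\frac XU,\qquad d\mu:=\rho U^2f'^2\,dx,\\
LZ:=Z''+2\kappa\xi Z'-\kappa\xi^2Z=\rho^{-1}(\rho Z')'-\kappa\xi^2Z .
\end{gather*}
Differentiating the equation three times in $s$, we obtain
\begin{equation}\label{var}
LW=0,\qquad LX=-2\kappa Uf'^2,\qquad LY=6\kappa Uf'(ff'-g'),
\end{equation}
with $W(0)=1$ and with zero Cauchy data for $X$ and $Y$ at $x=0$. The measure $\mu$ is not zero on $[0,\ell]$: otherwise $W=U/s$, and $0=LU=-(1-q)a$.

\begin{lem}\label{conc}
The set $\mathcal D$ is an interval (if nonempty), and $s\mapsto W(\ell;s)$ is strictly decreasing on it.
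\end{lem}

\begin{proof}
If $LZ=0$, then $(\rho ZZ')'=\rho(Z'^2+\kappa\xi^2Z^2)\geq0$. So a nontrivial solution of $LZ=0$ has at most one zero. By \eqref{var} and variation of constants, $X\le0$ as long as $U$ exists, and $X(\ell;s)<0$ for $s\in\mathcal D$.

Let $s_1<s_2$ belong to $\mathcal D$. On any interval $[0,x]$ on which the solutions exist for all $s\in[s_1,s_2]$, concavity in $s$ gives $U(\cdot;s)\geq\min\{U(\cdot;s_1),U(\cdot;s_2)\}$. The equation $-u''=au^q$ is sublinear, so blow-up cannot occur either. Hence all these solutions continue up to $x=\ell$.
\end{proof}

The next lemma contains the main estimate.

\begin{lem}\label{ineq}
Suppose $W(x_0)=0$ with $0<x_0<\ell$. Let $P$ solve $LP=0$ with $P'(x_0)=0$ and $P(x_0)=1/|\rho W'|(x_0)$. Put $k:=P/U$ and $J(x):=\int_{x_0}^xk\,d\mu$. Then $P>0$ on $[0,\ell]$, and
\[
4\kappa|J(x)|>(2\kappa-1)|f(x)|\quad\mbox{for }x\neq x_0.
\]
\end{lem}

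\begin{proof}
Since $\rho PP'$ is nondecreasing, we have $(x-x_0)P'\geq0$ and $P>0$. As $f'(x_0)\neq0$, it follows that $J\neq0$ for $x\neq x_0$. This settles the case $\kappa\le1/2$.

Let $\kappa>1/2$. After reflecting $x$ and changing the sign of $W$ if necessary, we may assume that $x>x_0$, $W>0$ and $\rho(W'P-WP')=1$. Define
\[
K:=\frac Jf,\quad m:=\rho WP>0,\quad\lambda:=\rho W'P=1+\rho WP'\geq1,\quad\theta:=\lambda-\xi m.
\]
Then $\theta=\rho U^2kf'=mf'/f$ and $J'=\theta f'$. A direct computation gives
\[
mK'=\theta(\theta-K),\qquad m\lambda'=\lambda(\lambda-1)+\kappa(\lambda-\theta)^2 .
\]
As $x\searrow x_0$, the functions $\lambda$, $\theta$ and $K$ all tend to $1$. So
\[
\Psi:=4\kappa K-(2\kappa-1)-\frac1\lambda
\]
tends to $2\kappa>0$. It satisfies
\[
m\Psi'=4\kappa\theta(\theta-K)+1-\frac1\lambda+\kappa\Big(1-\frac\theta\lambda\Big)^2\geq\kappa\Big[4\theta(\theta-K)+\Big(1-\frac\theta\lambda\Big)^2\Big].
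\]
At a zero of $\Psi$ we have $0<K\le1/2$. There the bracket is clearly positive if $\theta\le0$ or $\theta>1/2$. If $0<\theta\le1/2$, it is at least $4\theta^2-2\theta+(1-\theta)^2=5\theta^2-4\theta+1>0$. So $\Psi$ cannot have a first zero. Hence $\Psi>0$, and $4\kappa K>2\kappa-1$.
\end{proof}

\begin{prop}\label{infl}
The function $H(s):=(WX'-W'X)(\ell;s)$ has at most one zero in $\mathcal D$.
\end{prop}

\begin{proof}
By Lemma \ref{conc} it suffices to show that $dH/ds>0$ at every zero of $H$. Fix such a zero, and let $I(x):=\int_0^xf\,d\mu$. By \eqref{var},
\begin{equation}\label{wr}
\rho(WX'-W'X)=\rho U^2(fg'-f'g)=-2\kappa I,
\end{equation}
so $I(0)=I(\ell)=0$. Since $dH/ds=(WY'-W'Y)(\ell)$, we deduce from \eqref{var}, \eqref{wr} and an integration by parts that
\begin{align}
\frac{\rho(\ell)}{6\kappa}\frac{dH}{ds}&=\int_0^\ell\rho U^2ff'(ff'-g')\,dx\nonumber\\
&=\int_0^\ell f^2\,d\mu+2\kappa\int_0^\ell f'I\,dx-\int_0^\ell g\,d\mu\nonumber\\
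&=(1-2\kappa)\int_0^\ell f^2\,d\mu-\int_0^\ell g\,d\mu.\label{third}
\end{align}

As $I(\ell)=0$, $\mu\neq0$, and $W$ has at most one zero, $W$ must change sign at some $x_0\in(0,\ell)$. It does so from positive to negative. Let $P$, $k$, $J$ be as in Lemma \ref{ineq}. Then $\rho(WP'-W'P)=1$, and by \eqref{var}
\[
\rho(PX'-P'X)=c-2\kappa J
\]
for some constant $c$. Eliminating $X'$ between this identity and \eqref{wr}, we obtain
\[
g=-2\kappa kI+2\kappa fJ-cf.
\]
Since $k\,d\mu=dJ$, $f\,d\mu=dI$ and $I(0)=I(\ell)=0$, it follows that
\[
\int_0^\ell g\,d\mu=4\kappa\int_0^\ell fJ\,d\mu=-4\kappa\int_0^\ell|f||J|\,d\mu.
\]
The last equality holds because $f$ and $J$ have opposite signs. So \eqref{third} equals
\[
\int_0^\ell|f|\,\big(4\kappa|J|-(2\kappa-1)|f|\big)\,d\mu,
\]
which is positive by Lemma \ref{ineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
Suppose that $G$ has five zeros in $\mathcal D$. By Rolle's theorem, $G_s=W'(\ell)-\beta W(\ell)$ has four zeros. None of them is a zero of $W(\ell;\cdot)$, since $W\not\equiv0$. By Lemma \ref{conc}, at least two of the three intervals between them contain no zero of $W(\ell;\cdot)$. On such an interval
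\[
\frac d{ds}\,\frac{G_s}{W(\ell;s)}=\frac{H(s)}{W(\ell;s)^2},
\]
so $H$ vanishes in its interior. This contradicts Proposition \ref{infl}.
\end{proof}

\section{The problem $(S_\alpha)$}\label{s6}

The comparison argument also applies to the problem
\[
\begin{cases}
-\Delta u=\alpha u+a(x)u^{q} & \mbox{in $\Om$},\\
u\geq0 & \mbox{in $\Om$},\\
\partial_{\nu}u=0 & \mbox{on $\dO$},
\end{cases}
\leqno{(S_{\alpha})}
\]
studied in \cite{Al} and \cite[Section 6]{K2}. Let $\tilde\alpha_2$ be the first positive Neumann eigenvalue of $-\Delta$ in $\Om$.

\begin{theorem}
If $0<\alpha\le\tilde\alpha_2$, then $(S_\alpha)$ has at most two solutions that are positive in $\Om_+^a$, and they are ordered.
\end{theorem}

\begin{proof}
In Subsection \ref{ss21}, replace $\int_{\dO}$ by $\int_\Om$ in the definitions of $E_\alpha$ and $\cM_\alpha$. Lemma \ref{weak} and Proposition \ref{key} then hold for solutions of $(S_\alpha)$, with the same proofs. In Lemma \ref{hopf}, $u$ is superharmonic rather than harmonic, which is enough. In Lemma \ref{stek}(i) we choose $c$ so that $\int_\Om(\zeta-c\phi)=0$. In Proposition \ref{two}, the right-hand side of the inequality for $Y$ becomes $(1-q)\alpha Y\geq0$. Nothing else changes.
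\end{proof}

\appendix
\section{The fixed point operator}

\begin{lem}\label{app}
Assume $(A.0)$, and let $T_{\alpha,t}$ be defined by \eqref{T}.
\begin{enumerate}
\item The map $(\alpha,t,u)\mapsto T_{\alpha,t}u$ is completely continuous from $[0,\infty)^2\times\cX$ to $\cX$ and nondecreasing in $u$. If $w\in\cX\cap H^1(\Om)$ is a weak supersolution of $(P_\alpha)$, then $T_\alpha w\le w$.
\item The fixed points of $T_\alpha$ are the elements of $\cS_\alpha$. For $t>0$, the fixed points of $T_{\alpha,t}$ lie in $W^{2,r}(\Om)\cap\Po$ and solve
\[
-\Delta u=au^q+t\ \mbox{ in }\Om,\qquad\partial_\nu u=\alpha u+t\ \mbox{ on }\dO.
\]
\item The sets $\cS_\alpha$ are bounded, uniformly for $\alpha$ in compact subsets of $(0,\infty)$. For $\alpha>0$ the index of $T_\alpha$ on large balls of $\cX$ is $0$.
\item If $q\in\IN$, $\alpha>0$, and $u\in\cS_\alpha$ is nondegenerate with Morse index $n$, then $u$ is an isolated fixed point of index $(-1)^n$.
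\end{enumerate}
If $\Om$ and $a$ are invariant under a group of isometries, all of this remains true within the class of invariant functions.
\end{lem}

\begin{proof}
(i) The left-hand side of \eqref{T} is strictly monotone and coercive in $z$. So the solution exists, is unique, and obeys the weak comparison principle. In particular $T_{\alpha,t}u\geq T_0u_0=u_0$. Complete continuity follows from the global H\"older estimate for the Neumann problem with bounded data.

(ii) Fixed points solve the stated problem and lie in $W^{2,r}(\Om)$ by elliptic regularity. For $t=0$ we conclude by \eqref{low}. If $t>0$, then $-\Delta u>0$ near any zero of $u$, which excludes interior zeros. At a boundary zero we would have $\partial_\nu u\le0<t$.

(iii) Let $u_j$ be fixed points of $T_{\alpha_j,t_j}$, with $t_j$ bounded, $\alpha_j\to\alpha>0$ and $\|u_j\|_\infty\to\infty$. A subsequence of $u_j/\|u_j\|_\infty$ converges to a harmonic function $0\le w\not\equiv0$ with $\partial_\nu w=\alpha w$. Integration gives $\int_{\dO}w=0$, so $w\equiv0$, a contradiction. Hence the fixed points are bounded.

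For $t>0$, test the problem in (ii) with $u^{-q}$. Since $(\alpha u+t)u^{-q}\geq\alpha^qt^{1-q}$, we get
\[
\alpha^qt^{1-q}|\dO|\le-\int_\Om a.
\]
So there are no fixed points for large $t$, and the index is $0$ by homotopy invariance.

(iv) By the strong maximum principle and Hopf's lemma, $u>u_0$ on $\Ob$. So $u$ is an interior point of $\cX$. As $u\in\Po$, the implicit function theorem shows that $T_\alpha$ is differentiable at $u$. Its derivative is given by $\mathfrak a(T_\alpha'(u)\phi,\psi)=\mathfrak a(\phi,\psi)-Q_u(\phi,\psi)$, where
\[
\mathfrak a(\phi,\psi):=\int_\Om\nabla\phi\cdot\nabla\psi+(1+qa^-u^{q-1})\phi\psi.
\]
Thus $T_\alpha'(u)$ is self-adjoint for the scalar product $\mathfrak a$, does not have the eigenvalue $1$, and has exactly $n$ eigenvalues greater than $1$. The Leray--Schauder formula gives the index $(-1)^n$.

Finally, $u_0$ is invariant by uniqueness, and $T_{\alpha,t}$ preserves invariant functions. So the same arguments apply in that class.
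\end{proof}

\end{document}
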